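# Majority dynamics on trees and the light cone

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spins on the $k$-regular tree start i.i.d. with mean $\theta$, and in each round every spin adopts the majority sign of its neighbors. Kanoria and Montanari proved, by a dynamic cavity method, that the bias needed for consensus is smaller than any inverse power of $k$. We give a short proof that needs neither a cavity recursion nor a limiting process. Once the interior of its backward light cone is frozen, a spin is a read-once threshold formula of independent inputs. A variance bound shows that each level of this formula multiplies the total influence by a factor of order $\sqrt k$.

Separately, we derive their limit theorem for the trajectory of one spin from the ordinary central limit theorem.

## 1. Introduction

### 1.1. The majority process

Let $\mathcal G=(\mathcal V,\mathcal E)$ be the infinite regular tree of degree $k\ge3$, and write $\partial i$ for the neighborhood of $i$. Under $\mathbb P_\theta$, the initial spins $\sigma_i(0)\in\{-1,+1\}$ are i.i.d. with mean $\theta$. They evolve by

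$$
\sigma_i(t+1)=\operatorname{sign}\big(S_i(t)+\omega_{i,t}\big),\qquad S_i(t)=\sum_{j\in\partial i}\sigma_j(t). \tag{1}
$$

The coins $\omega_{i,t}$ are uniform on $\{-\frac12,+\frac12\}$, independent of each other and of the initial spins. They matter only when $S_i(t)=0$, in which case the new spin is a fair sign. We say that *consensus* occurs if $\sigma_i(t)\to+1$ for every $i$. The *consensus threshold* is

$$
\theta_*(k)=\inf\{\theta:\ \mathbb P_\theta(\text{consensus})=1\}.
$$

Three properties can be read off from (1).

*Monotonicity.* For fixed coins, $\sigma_i(t)$ is a nondecreasing function of the initial spins.

*Symmetry.* Negating all initial spins and all coins negates the whole process.

*Locality.* The spin $\sigma_i(t)$ depends only on the initial spins and coins within distance $t$ of $i$.

Hence the bias $m_t(\theta)=\mathbb E_\theta\,\sigma_i(t)$ is a polynomial in $\theta$, nondecreasing on $[-1,1]$, with $m_t(0)=0$. Also $0\le\theta_*(k)\le1$.

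Kanoria and Montanari [7] proved that $\theta_*(k)$ tends to zero faster than any power of $k$. Their argument uses an exact recursion for the laws of trajectories, a multidimensional local limit theorem with error terms, and a Gaussian "cavity process." It then compares the biased and unbiased laws through two expansions, and ends with a passage through random regular graphs.

We prove the same theorem from a variance bound, the Margulis–Russo formula, and the one-dimensional local limit theorem for independent coin tosses. The obstacle is feedback: a vertex influences its neighbors, whose later votes are therefore dependent. We remove this dependence by a single conditioning. The feedback then becomes a known external field, and only a second moment bound is needed to control it.

### 1.2. Preliminary remarks

The first lemma says that, at all times, the neighbors of a vertex fluctuate no more than independent spins would, up to a factor $4$ in the variance.

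**Lemma 1.1.** *For all $k$, $\theta$ and $t$, we have $\operatorname{Var}_\theta S_i(t)\le 4k\,(1-m_t(\theta)^2)$.*

By Chebyshev's inequality, a bias of order $k^{-1/2}$ then suffices for consensus.

**Lemma 1.2.** *Suppose $m_t(\theta)\ge6/\sqrt k$ for some $t$. Then $1-m_{s+1}(\theta)\le\frac12(1-m_s(\theta))$ for all $s\ge t$, and consensus occurs almost surely.*

Both lemmas are proved in Appendix A. Taking $t=0$ gives $\theta_*(k)\le6/\sqrt k$. Moreover, if $0\le\theta<\theta_*(k)$, then $0\le m_t(\theta)<6/\sqrt k$ at every time, so $\mathbb E_\theta S_i(t)^2\le4k+36k$. Thus, for $k\ge100$ and $0\le\theta<\theta_*(k)$,

$$
1-\theta^2\ge\tfrac12,\qquad \mathbb E_\theta\big(S_i(t)+\omega_{i,t}\big)^2\le41(k-1)\quad\text{for all }t. \tag{2}
$$

### 1.3. Organization of the paper

Section 2 contains the statements, and Section 3 discusses earlier work. The bound on $\theta_*(k)$ is proved in Section 4, with the help of the two short appendices. Section 5 treats the trajectory of one spin and is not needed for that bound.

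## 2. Results

### 2.1. The upper bound

The main theorem is Theorem 2.3 of [7].

**Theorem 2.1.** *For every $B>0$ and $K>0$ there is $k_*(B,K)$ such that*

$$
\theta_*(k)\le Kk^{-B}\qquad\text{for all }k\ge k_*(B,K).
$$

It follows from a differential inequality that holds below the threshold.

**Proposition 2.2.** *For every integer $T\ge1$ there are $c_T>0$ and $k_T$ such that, if $k\ge k_T$ and $0\le\theta<\theta_*(k)$, then*

$$
m_T'(\theta)\ge c_T\,(k-1)^{T/2}.
$$

*Proof of Theorem 2.1.* Fix $T>2B$. Integrating over $[0,\theta_*(k)]$ gives

$$
1\ge m_T(\theta_*(k))\ge c_T\,(k-1)^{T/2}\,\theta_*(k).
$$

So $\theta_*(k)\le c_T^{-1}(k-1)^{-T/2}$, which is at most $Kk^{-B}$ for large $k$. ∎

### 2.2. The trajectory of one spin

In [7], the bound on $\theta_*$ is deduced from a limit theorem of independent interest. Our proof bypasses that theorem, but it too admits a short proof.

**Definition 2.3** (Cavity process [7]). Given a real sequence $h$, let $\tau^h(0)$ be a fair sign and set

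$$
\tau^h(t+1)=\operatorname{sign}\Big(\eta(t)+\sum_{s<t}R(t,s)\,\tau^h(s)+h(t)\Big).
$$

Here $\eta$ is a centered Gaussian process with covariance $C$, independent of $\tau^h(0)$, and

$$
C(t,s)=\mathbb E\,\tau^0(t)\tau^0(s),\qquad R(t,s)=\frac{\partial\,\mathbb E\,\tau^h(t)}{\partial h(s)}\Big|_{h=0}\quad(s<t).
$$

The *cavity process* is $\tau^0$.

These equations determine $C$ and $R$ recursively in time, and $R(t+1,t)>0$; see Section 5.1.

**Theorem 2.4.** *Fix an integer $T\ge1$ and $\beta\ge0$, and let $\theta=\beta k^{-T/2}$. Put $\beta_t=\beta\prod_{s<t}R(s+1,s)$. Let $h(T-1)=\beta_{T-1}$, and let $h$ vanish elsewhere. Then, as $k\to\infty$,*

$$
(\sigma_i(0),\dots,\sigma_i(T))\xrightarrow{d}(\tau^h(0),\dots,\tau^h(T)).
$$

*If $\beta>0$, there is $D>0$ such that $m_t(\theta)\ge1-e^{-Dk}$ for all large $k$ and all $t\ge T+1$.*

The processes $\tau^h$ and $\tau^0$ agree up to time $T-1$, and $\tau^h(T)\ge\tau^0(T)$. When $\beta>0$, this inequality is strict with positive probability. Theorem 2.4 therefore contains Theorems 2.7 and 2.8 of [7], with $T=T_*+1$. We do not revisit the lower bounds on $\theta_*(k)$ given there for small odd $k$.

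## 3. Related work

Theorems 2.1 and 2.4 are due to Kanoria and Montanari [7], and we know of no other proof of either. Their paper also supplies the overall picture: a small bias grows by a factor of order $\sqrt k$ per round, after which expansion removes the minority. Section 5 keeps their cavity process and their exact recursion. We reprove everything that we take from [7].

Lemma 1.1 is known. It combines Kesten's value $2\sqrt{k-1}$ for the spectral radius of the tree [8] with the fact that factors of i.i.d. obey the same spectral bound. See Lyons and Nazarov [9] and Backhausz, Szegedy and Virág [1].

Lemma 1.2 is an infinite-tree version of the expander argument of Mossel, Neeman and Tamuz [11, Section 6]. Those authors also apply the Margulis–Russo formula [10, 13] to majority dynamics, together with general sharp threshold inequalities. For biases well below $k^{-1/2}$ they invoke [7].

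The product rule for influences in a read-once formula is standard. So is the local limit theorem behind Lemma 4.1; see Pitman [12]. Our contribution in Section 4 is the conditioning that produces such a formula, and the induction showing that Lemma 1.1 keeps its gates close to balance. Lemma 5.1 is a variant of the computation behind Le Cam's third lemma [14, Chapter 6].

For asynchronous dynamics on trees, see Howard [6] and Caputo and Martinelli [3]. On Erdős–Rényi graphs, Goel and Sah [5] recently proved the consensus conjecture of Benjamini, Chan, O'Donnell, Tamuz and Tan [2] for polynomially growing degrees. Like [7], they follow opinion histories through a Gaussian recursion and its linear response. Dandi, Gamarnik, Pernice and Zdeborová [4] give a rigorous dynamical cavity method for first-order algorithms.

## 4. The light cone and proof of Proposition 2.2

### 4.1. Notation

Fix $T\ge1$, $k\ge100$ and $0\le\theta<\theta_*(k)$, so that (2) holds. We drop $\theta$ from the notation.

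Choose a root $o$. Write $|i|$ for the depth of $i$, $i^-$ for its parent, and $\partial_+i$ for its set of children. The number of children is $n_i\in\{k-1,k\}$. For $|i|\le T$, let $\Lambda_i$ be the set of descendants of $i$ at depth $T$, with $\Lambda_i=\{i\}$ when $|i|=T$.

### 4.2. A local limit estimate

**Lemma 4.1.** *For every $\varepsilon>0$ there are $\delta>0$ and $n_0$ with the following property. Let $n\ge n_0$, let $X_1,\dots,X_n$ be independent $\pm1$ variables, and let $Z=u+\sum_jX_j$ with $u\in\mathbb Z+\frac12$. If*

$$
\operatorname{Var}Z\ge\varepsilon n\qquad\text{and}\qquad(\mathbb EZ)^2\le n/\varepsilon,
$$

*then $\mathbb P(|Z-X_j|<1)\ge\delta/\sqrt n$ for every $j$.*

The $X_j$ need not have the same law. The proof is in Appendix B.

### 4.3. Basic intuition

An initial spin at depth $T$ can affect $\sigma_o(T)$ only if its effect climbs one level in every round. A signal that has moved down even once arrives too late. So, as far as these spins are concerned, the dynamics is a recursive majority vote with no feedback.

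There are about $k^T$ such spins. Each is pivotal when $T$ successive votes are nearly tied. If every near tie has probability of order $k^{-1/2}$, the total influence is of order $k^{T/2}$.

By Lemma 4.1, this requires each vote to have conditional mean $O(\sqrt k)$ and conditional variance of order $k$. The mean is controlled by (2). The variance is bounded below in terms of the influences one level down, which closes the induction.

### 4.4. The actual proof

For $|i|\le T$, define

$$
X_i=\sigma_i(T-|i|),\qquad L_i=\sum_{\ell\in\Lambda_i}X_\ell .
$$

Thus $X_o=\sigma_o(T)$, while the $X_\ell$ at depth $T$ are initial spins. For $|i|<T$, rule (1) reads

$$
X_i=\operatorname{sign}Z_i,\qquad Z_i=u_i+\sum_{j\in\partial_+i}X_j, \tag{3}
$$

where

$$
u_i=\sigma_{i^-}(T-|i|-1)+\omega_{i,T-|i|-1}\in\mathbb Z+\tfrac12 .
$$

At the root the parent term is omitted.

Let $\mathcal F$ be generated by all the coins and by the initial spins at depth less than $T$. The key observation is that **every $u_i$ is $\mathcal F$-measurable**. Indeed, by locality, the parent term involves only vertices of depth at most $(|i|-1)+(T-|i|-1)=T-2$.

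Given $\mathcal F$, therefore, (3) expresses $X_i$ as a function of the i.i.d. spins $(X_\ell)_{\ell\in\Lambda_i}$. In particular, the pairs $(X_j,L_j)$, $j\in\partial_+i$, are conditionally independent.

We follow the normalized influence

$$
J_i=\frac{\operatorname{Cov}(X_i,L_i\mid\mathcal F)}{\sqrt{|\Lambda_i|}} .
$$

It equals $1-\theta^2$ at depth $T$. Since $\operatorname{Var}(L_i\mid\mathcal F)\le|\Lambda_i|$, the Cauchy–Schwarz inequality gives

$$
J_i^2\le\operatorname{Var}(X_i\mid\mathcal F)\le1. \tag{4}
$$

**Lemma 4.2.** *For $|i|<T$,*

$$
J_i=\frac1{\sqrt{n_i}}\sum_{j\in\partial_+i}q_jJ_j,\qquad\text{where }q_j=\mathbb P\big(|Z_i-X_j|<1\mid\mathcal F\big).
$$

*In particular, $0\le J_i\le1$.*

*Proof.* Let $j\in\partial_+i$ and $W=Z_i-X_j$. Given $\mathcal F$, the half-integer $W$ is independent of $(X_j,L_j)$. We have $X_i=X_j$ if $|W|<1$, and $X_i=\operatorname{sign}W$ otherwise. Hence

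$$
\operatorname{Cov}(X_i,L_j\mid\mathcal F)=q_j\operatorname{Cov}(X_j,L_j\mid\mathcal F).
$$

Sum over $j$ and use $|\Lambda_i|=n_i|\Lambda_j|$. Nonnegativity follows by induction from depth $T$ upward. ∎

**Lemma 4.3.** *There are absolute constants $c_0,c_1,\ldots\in(0,1]$ such that, for $k$ large enough in terms of $T$, we have $\mathbb EJ_i\ge c_s$ whenever $0\le s\le T$ and $|i|=T-s$.*

*Proof.* By (2) we may take $c_0=\frac12$. Assume the claim for some $s<T$, and let $|i|=T-s-1$. Write

$$
c=c_s,\qquad n=n_i,\qquad\varepsilon=\frac{c^2}{200},\qquad\bar J=\frac1n\sum_{j\in\partial_+i}J_j .
$$

Since $0\le\bar J\le1$ and $\mathbb E\bar J\ge c$, the event $\{\bar J\ge c/2\}$ has probability at least $c/2$. On this event, conditional independence and (4) give

$$
\operatorname{Var}(Z_i\mid\mathcal F)\ge\sum_{j\in\partial_+i}J_j^2\ge n\bar J^2\ge\varepsilon n .
$$

Next, $Z_i=S_i(s)+\omega_{i,s}$, so $\mathbb EZ_i^2\le41n$ by (2). The inequalities of Markov and Jensen yield

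$$
\mathbb P\big(\mathbb E[Z_i\mid\mathcal F]^2>n/\varepsilon\big)\le41\varepsilon\le c/4 .
$$

Thus, with probability at least $c/4$, we have $\bar J\ge c/2$ and the conditional law of $Z_i$ satisfies both hypotheses of Lemma 4.1. On that event, provided $k>n_0(\varepsilon)$, every $q_j$ is at least $\delta/\sqrt n$. Lemma 4.2 then gives $J_i\ge\delta\bar J\ge\delta c/2$. Since $J_i\ge0$ always, we may take $c_{s+1}=\delta c^2/8$. ∎

*Proof of Proposition 2.2.* Differentiating the product measure gives the Margulis–Russo formula

$$
m_T'(\theta)=\frac1{1-\theta^2}\sum_{|\ell|\le T}\operatorname{Cov}\big(\sigma_o(T),\sigma_\ell(0)\big).
$$

All terms are nonnegative by monotonicity, so we may keep only those with $|\ell|=T$. As $L_o$ is independent of $\mathcal F$, we obtain

$$
m_T'(\theta)\ge\operatorname{Cov}(X_o,L_o)=\mathbb E\operatorname{Cov}(X_o,L_o\mid\mathcal F)=\sqrt{|\Lambda_o|}\;\mathbb EJ_o\ge c_T(k-1)^{T/2}.\qquad∎
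$$

This completes the proof of Theorem 2.1.

## 5. The cavity limit: proof of Theorem 2.4

### 5.1. The cavity process and the exact recursion

Let $x=(x(0),\dots,x(t+1))$ be a sign sequence. Vectors in $\mathbb R^{t+1}$ are indexed by $0\le s\le t$. Let $O_x$ be the open orthant in which coordinate $s$ has sign $x(s+1)$, and let $Rx$ be the vector with coordinates $\sum_{r<s}R(s,r)x(r)$. Put $C_t=(C(r,s))_{r,s\le t}$ and

$$
F_x(h)=\mathbb P(\eta+Rx+h\in O_x),\qquad\eta\sim\mathcal N(0,C_t).
$$

The process $\tau^h$ follows $x$ with probability $F_x(h)/2$.

If $C_t$ is positive definite, then each $F_x$ is smooth and positive. So $(\tau^0(0),\dots,\tau^0(t+1))$ has full support, and $C_{t+1}$ is positive definite too. Starting from $C_0=1$, this defines $C$ and $R$ at all times, with

$$
R(t+1,s)=\tfrac12\sum_xx(t+1)\,\partial_sF_x(0). \tag{5}
$$

The quantity $x(t+1)\,\partial_tF_x(h)$ is the integral of a Gaussian density over a face of $O_x$, and is therefore positive. Hence $R(t+1,t)>0$, and $\mathbb E\tau^h(t+1)$ is strictly increasing in $h(t)$. By symmetry, $\mathbb E\tau^0(t)=0$.

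In the majority process, let $p_\theta(x)$ be the probability that a given vertex follows $x$. Let $p_\theta(x\|u)$ be the same probability when one of its neighbors is forced to follow the sign sequence $u$. The recursion of [7, Lemma 2.1] takes the form

$$
p_\theta(x)=\tfrac{1+\theta x(0)}2\;\mathbb P(Y_1+\dots+Y_k+\omega\in O_x), \tag{6}
$$

$$
p_\theta(x\|u)=\tfrac{1+\theta x(0)}2\;\mathbb P(Y_1+\dots+Y_{k-1}+u+\omega\in O_x). \tag{7}
$$

Here the $Y_j$ are i.i.d. trajectories on times $0,\dots,t$ with law $p_\theta(\cdot\|x)$, and $\omega$ is an independent vector of coins.

To prove (6) and (7), run the branches at $o$ with $o$ forced to follow $x$. These branches are independent, and they agree with the true ones as long as $o$ has followed $x$. By induction on time, $o$ follows $x$ exactly when $\sigma_o(0)=x(0)$ and the votes computed from the forced branches have signs $x(1),\dots,x(t+1)$.

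### 5.2. Fixing one summand

The next lemma replaces the multidimensional local limit theorem of [7].

**Lemma 5.1.** *Let $\nu_n$ be laws on $\{\pm1\}^d$ converging to a law with full support and covariance $\Sigma$. Let $Y_1,\dots,Y_n$ be i.i.d. with law $\nu_n$, and suppose $\sqrt n\,\mathbb EY_1\to\mu$. Fix an orthant $O$ and a bounded random vector $w$ independent of the $Y_j$. Set*

$$
\mathsf A=\{Y_1+\dots+Y_n+w\in O\},\qquad F(h)=\mathbb P(\eta+\mu+h\in O),\quad\eta\sim\mathcal N(0,\Sigma).
$$

*Then $\mathbb P(\mathsf A)\to F(0)$ and, for each $y\in\{\pm1\}^d$,*

$$
\sqrt n\,\big(\mathbb P(\mathsf A\mid Y_n=y)-\mathbb P(\mathsf A)\big)\to y\cdot\nabla F(0). \tag{8}
$$

*Proof.* By exchangeability, the left side of (8) equals $\mathbb E[G_n\mathbf 1_{\mathsf A}]$, where

$$
G_n=\frac1{\sqrt n}\sum_{j=1}^n\Big(\frac{\mathbf 1\{Y_j=y\}}{\nu_n(y)}-1\Big).
$$

By the central limit theorem for bounded triangular arrays, $(G_n,\,n^{-1/2}\sum_jY_j)$ converges to a Gaussian vector $(G,\eta+\mu)$. Here $\mathbb EG=0$ and $\operatorname{Cov}(G,\eta)=\lim(y-\mathbb EY_1)=y$.

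Full support makes $\Sigma$ invertible, so the boundary of $O$ is a null set and $\mathbb P(\mathsf A)\to F(0)$. Since $\mathbb EG_n^2$ is bounded, we also get

$$
\mathbb E[G_n\mathbf 1_{\mathsf A}]\to\mathbb E\big[G\,\mathbf 1\{\eta+\mu\in O\}\big]=\mathbb E\big[(y\cdot\Sigma^{-1}\eta)\,\mathbf 1\{\eta+\mu\in O\}\big].
$$

Differentiating the Gaussian density shows that the last expression is $y\cdot\nabla F(0)$. ∎

### 5.3. The induction

Let $b_t(\theta,u)$ be the mean of the time-$t$ spin under $p_\theta(\cdot\|u)$. We claim that, for $0\le t\le T-1$ and every $u$:

- **(a)** on times $0,\dots,t$, the law $p_0(\cdot\|u)$ converges to that of $\tau^0$;
- **(b)** $\sqrt k\,b_t(0,u)\to\sum_{s<t}R(t,s)u(s)$;
- **(c)** $k^{(T-t)/2}\big(b_t(\theta,u)-b_t(0,u)\big)\to\beta_t$.

All three are clear for $t=0$. Suppose they hold up to time $t$, and fix $x=(x(0),\dots,x(t+1))$. Let $\Delta=p_\theta(\cdot\|x)-p_0(\cdot\|x)$, on times $0,\dots,t$. Under the monotone coupling, the two trajectories differ at time $s$ with probability $\frac12(b_s(\theta,x)-b_s(0,x))$. So (c) gives

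$$
k^{(T-t)/2}\Delta=O(1),\qquad k^{(T-t)/2}\sum_y\Delta(y)\,y\to(0,\dots,0,\beta_t). \tag{9}
$$

**The case $t\le T-2$.** By (a) and (b), Lemma 5.1 applies to $p_0(\cdot\|x)$, with $\mu=Rx$ and $F=F_x$. From (6) and (7) we obtain

$$
p_0(x\|u)\to\tfrac12F_x(0),\qquad\sqrt k\,\big(p_0(x\|u)-p_0(x)\big)\to\tfrac12\,u\cdot\nabla F_x(0).
$$

The first limit is (a) at time $t+1$. Multiply the second by $x(t+1)$ and sum over $x$. Using (5) and $m_{t+1}(0)=0$, we get (b) at time $t+1$.

For (c), let $g(r)$ be the probability of the event $\mathsf A$ in (7) when the $Y_j$ have law $p_0(\cdot\|x)+r\Delta$, where $0\le r\le1$. The product rule and $\sum_y\Delta(y)=0$ give, under this law,

$$
g'(r)=(k-1)\sum_y\Delta(y)\big(\mathbb P(\mathsf A\mid Y_{k-1}=y)-\mathbb P(\mathsf A)\big).
$$

By the mean value theorem, $g(1)-g(0)=g'(r_k)$ for some $r_k\in[0,1]$. Since $\sqrt k\,\Delta\to0$ by (9), Lemma 5.1 applies to the laws with parameter $r_k$, again with $\mu=Rx$. Combining (8) and (9),

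$$
k^{(T-t-1)/2}\big(g(1)-g(0)\big)\to\beta_t\,\partial_tF_x(0).
$$

Now $p_\theta(x\|u)-p_0(x\|u)=\frac12(g(1)-g(0))+O(\theta)$, and $k^{(T-t-1)/2}\theta\to0$. Multiply by $x(t+1)$ and sum over $x$. By (5), the limit in (c) at time $t+1$ is $\beta_tR(t+1,t)=\beta_{t+1}$. This proves the claim.

**The case $t=T-1$.** By (a), (b) and (9), Lemma 5.1 applies to $p_\theta(\cdot\|x)$ with $\mu=Rx+h$. Hence both $p_\theta(x)$ and $p_\theta(x\|u)$ tend to $F_x(h)/2$. This is the asserted convergence in distribution.

Finally, let $\beta>0$, so that $b=\mathbb E\tau^h(T)>0$. Forcing $o$ to be $-1$ at all times can only lower the other spins. It also makes the spins of its $k$ neighbors at time $T$ i.i.d., with mean tending to $b$. For large $k$, Hoeffding's inequality gives

$$
1-m_{T+1}(\theta)\le2\,\mathbb P_\theta(S_o(T)\le0)\le2e^{-kb^2/8}.
$$

Lemma 1.2 extends this bound to all later times, and we may take $D=b^2/9$. ∎

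## Appendix A. Proofs of preliminary results

*Proof of Lemma 1.1.* Let $A$ be the adjacency operator on $\ell^2(\mathcal V)$. Orient all edges toward a fixed end of the tree, so that each vertex has one outgoing edge and $k-1$ incoming edges. Let $Qf(i)$ be the value of $f$ at the out-neighbor of $i$. Then $\|Qf\|^2=(k-1)\|f\|^2$ and $A=Q+Q^*$, so $\|A\|\le2\sqrt{k-1}$.

The kernel $\Gamma(i,j)=\operatorname{Cov}_\theta(\sigma_i(t),\sigma_j(t))$ depends only on the distance between $i$ and $j$, and vanishes beyond distance $2t$. It thus defines a bounded positive semidefinite operator. The entries of $A\Gamma$ also depend only on distance, so $A\Gamma$ is symmetric. Hence $A$ commutes with $\Gamma$, and therefore with $\Gamma^{1/2}$. Writing $\mathbf 1_i$ for the indicator of $i$,

$$
\operatorname{Var}_\theta S_i(t)=\|\Gamma^{1/2}A\mathbf 1_i\|^2=\|A\Gamma^{1/2}\mathbf 1_i\|^2\le4k\,\Gamma(i,i)=4k(1-m_t^2).\qquad∎
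$$

*Proof of Lemma 1.2.* Suppose $m_s\ge6/\sqrt k$. Since $\mathbb E_\theta S_i(s)=km_s$, Chebyshev's inequality and Lemma 1.1 give

$$
1-m_{s+1}\le2\,\mathbb P_\theta(S_i(s)\le0)\le\frac{8(1-m_s^2)}{km_s^2}\le\frac{16}{36}(1-m_s).
$$

In particular $m_{s+1}\ge m_s$, so the estimate can be iterated from $s=t$. The probabilities $\mathbb P_\theta(\sigma_i(s)=-1)=(1-m_s)/2$ are then summable in $s$. Apply the Borel–Cantelli lemma at each of the countably many vertices. ∎

## Appendix B. Proof of the local limit estimate

Let $N$ be a sum of independent Bernoulli variables with parameters $p_r$, and let $V=\operatorname{Var}N$. Write $z_a=(a-\mathbb EN)/\sqrt V$, and let $\phi$ be the standard normal density. We first recall why

$$
\sup_{a\in\mathbb Z}\big|\sqrt V\,\mathbb P(N=a)-\phi(z_a)\big|\to0\qquad\text{as }V\to\infty, \tag{10}
$$

whatever the parameters. Let $\psi$ be the characteristic function of $(N-\mathbb EN)/\sqrt V$. Fourier inversion gives

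$$
\sqrt V\,\mathbb P(N=a)=\frac1{2\pi}\int_{|\xi|\le\pi\sqrt V}e^{-\mathrm i\xi z_a}\psi(\xi)\,d\xi .
$$

On the range of integration,

$$
|\psi(\xi)|^2=\prod_r\Big(1-4p_r(1-p_r)\sin^2\frac{\xi}{2\sqrt V}\Big)\le e^{-4\xi^2/\pi^2}.
$$

Along any sequence with $V\to\infty$, Lindeberg's theorem gives $\psi(\xi)\to e^{-\xi^2/2}$. Dominated convergence proves (10).

*Proof of Lemma 4.1.* Let $N$ count the indices $r\ne j$ with $X_r=+1$, so that $Z-X_j=2N+u-(n-1)$. As $u$ is a half-integer, exactly one integer $a$ satisfies $|2a+u-(n-1)|<1$. The event in question is $\{N=a\}$. The hypotheses give

$$
\varepsilon n-1\le4V\le n,\qquad2|a-\mathbb EN|\le\sqrt{n/\varepsilon}+2 .
$$

For $n$ large in terms of $\varepsilon$, it follows that $|z_a|\le2/\varepsilon$, and (10) yields $\sqrt V\,\mathbb P(N=a)\ge\frac12\phi(2/\varepsilon)$. Since $\sqrt V\le\sqrt n/2$, the lemma holds with $\delta=\phi(2/\varepsilon)$. ∎
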